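\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\sD}{\mathscr D}
\newcommand{\sO}{\mathscr O}
\newcommand{\OV}{\mathbf O_V}
\newcommand{\sH}{\mathsf H}
\newcommand{\sW}{\mathsf W}
\newcommand{\sG}{\mathsf G}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sx}{\mathsf x}
\newcommand{\sig}{\sigma_{\mathscr D}}
\newcommand{\bW}{b_{\mathsf W}\mathcal B(\mathscr D)}
\newcommand{\Q}{\mathbf{(Q)}}
\newcommand{\Vz}{\textup{\textbf{[V{\tiny 0}]}}}
\newcommand{\Vp}{\textup{\textbf{[V{\tiny poly}]}}}
\newcommand{\Vv}{\textup{\textbf{[V{\tiny virial}]}}}
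\newcommand{\Vs}{\textup{\textbf{[V{\tiny sing}]}}}
\newcommand{\NT}{\textup{\textbf{[NT]}}}

\begin{document}

\title[Killed generalized Langevin processes]{Killed generalized Langevin processes: general potentials and optimal growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the generalized Langevin process with friction $\gamma\ge0$, killed when its position leaves an arbitrary domain. For potentials $V$ growing like $|x|^k$, Guillin, Lu, Nectoux and Wu obtained a unique quasi-stationary distribution in a weighted space, with exponential convergence. When $\gamma=0$ they need $k\le2$ and $|\nabla V|=O(|x|^{k-1})$. We prove the result for all $k>1$, assuming only $|\nabla V|=o(|x|^k)$. If this bound is relaxed to $\omega(|x|)|x|^k$, with $\omega\to+\infty$ arbitrarily slowly, then in dimension at least three there may be no quasi-stationary distribution at all. We also find the optimal size of the weight. The positive results rest on a necessary and sufficient condition for the compactness of the killed semigroup. It holds, for instance, for every superlinear convex potential, with or without singular repulsive interactions.
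\end{abstract}

\maketitle

\section{Setting and main results}

\subsection{Introduction}

\subsubsection{Purpose of this work}
A molecular system trapped in a metastable region reaches a local equilibrium long before it escapes. This equilibrium is modelled by a quasi-stationary distribution, on which the analysis of accelerated dynamics algorithms is based \cite{LLLP}. We study it for the generalized Langevin process $X_t=(x_t,v_t,z_t)\in\R^n\times\R^n\times\R^n$,
\begin{equation}\label{GL}
\left\{\begin{aligned}
dx_t&=v_t\,dt,\\
dv_t&=-\nabla V(x_t)\,dt-\gamma v_t\,dt+\lambda z_t\,dt+\sqrt{2\gamma}\,dW_t,\\
dz_t&=-\alpha z_t\,dt-\lambda v_t\,dt+\sqrt{2\alpha}\,dB_t.
\end{aligned}\right.
\end{equation}
Here $\alpha,\lambda>0$, $\gamma\ge0$, and $W,B$ are independent Brownian motions. For $N$ particles in $\R^d$, $n=dN$. The process is killed when $x_t$ leaves a domain (a nonempty connected open set) $\sO$, which may be unbounded and need not be regular.

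Guillin, Lu, Nectoux and Wu \cite[Theorem 1.4]{GLNW} treat potentials for which $V$ and $x\cdot\nabla V$ grow like $|x|^k$, $k>1$. They prove that there is a unique quasi-stationary distribution in a weighted space, and that the conditioned process converges to it exponentially fast. When $\gamma=0$, so that noise and damping act on $z$ alone, they need two more hypotheses: $k\le2$ and $|\nabla V|=O(|x|^{k-1})$. This excludes, for example, the quartic double well. Our purpose is to decide which of these hypotheses are needed, and how small the weight can be.

\subsubsection{Contributions}
\begin{enumerate}
\item[\textbf a.] The restriction $k\le2$ can be removed, and $|\nabla V|=o(|x|^k)$ is enough (Theorem~\ref{th.poly}).
\item[\textbf b.] The gradient bound cannot be removed. It cannot even be relaxed to $\omega(|x|)|x|^k$, however slowly $\omega$ tends to infinity (Theorem~\ref{th.none}).
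\item[\textbf c.] We reach the critical weight, which is polynomial in the energy in several cases, and we show that it is optimal (Theorems~\ref{th.poly} and~\ref{th.weight}).
\item[\textbf d.] For an arbitrary confining potential, we characterize the compactness of the killed semigroup (Theorem~\ref{th.iff}). We give an explicit sufficient condition which involves no upper bound on $V$ (Theorem~\ref{th.vir}). It allows singular interactions (Corollary~\ref{co.sing}).
\end{enumerate}

\subsubsection{On the approach}
Instead of correcting the energy into a Lyapunov function for the generator, we bound from below the energy dissipated during a fixed time. A path which dissipates little must stay close, in quadratic mean, to one point. A virial identity localized at that point shows that this is impossible at high energy. The counterexample in \textbf b is built from fast circular orbits of small radius, which dissipate almost nothing.

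\subsubsection{Related results}
Quasi-stationary distributions of the kinetic Langevin process are studied in \cite{LRR,GNW1,GNW2,CLRRV}. Polynomial weights appear in \cite{CLRRV}, and uniqueness among all probability measures is known for that process when $\sO$ is bounded \cite{LRR,CLRRV,GLNW}. Geometric ergodicity of \eqref{GL} without killing is proved in \cite{OP}, and in \cite{DN} for singular interactions. When $\gamma=0$, \cite{DN} requires a confinement of quadratic growth.

The idea of showing that $e^{\theta\sH}$, with $\sH$ the energy, is a Lyapunov function for the time-$t$ kernel through a lower bound on the dissipation is due to Rey-Bellet and Thomas \cite{RT}. They consider non-killed oscillator chains with potentials asymptotic to $a|x|^k$, $k\ge2$, and obtain by scaling a dissipation of order $E^{2/k}$ at energy $E$. Our virial argument needs no scaling limit. Its multiplier is a truncated form of the cross terms $x\cdot v$ and $v\cdot z$ used in \cite{DN,GLNW}, and for singular potentials it includes the vector field of Lu and Mattingly \cite{LM}. That fast oscillations can slow down dissipation is known for chains, see \cite{HM}. Our spectral argument is in the spirit of \cite{Wu,GNW1}.

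\subsubsection{Notation}
The following assumption is in force throughout.
\medskip

\noindent\textbf{Assumption} \Vz. \textit{$\OV$ is a domain of $\R^n$. The function $V:\OV\to[1,+\infty)$ has a locally Lipschitz gradient, and $\{V\le R\}$ is compact for every $R$.}
\medskip

We fix a subdomain $\sO$ of $\OV$ and set $\sD=\sO\times\R^{2n}$. The choice $\sO=\OV$ is allowed. We write $\sig$ for the exit time from $\sD$, $P_t$ for the semigroup of \eqref{GL}, and $P^{\sD}_tf(\sx)=\EE_\sx[f(X_t)\mathbf 1_{t<\sig}]$. A probability measure $\mu$ on $\sD$ is a \emph{quasi-stationary distribution} if $\PP_\mu[X_t\in\cdot\mid t<\sig]=\mu$ for all $t>0$.

The energy and the dissipated energy are
\[
\sH(x,v,z)=V(x)+\tfrac12|v|^2+\tfrac12|z|^2,\qquad A_t=\int_0^t\big(\gamma|v_s|^2+\alpha|z_s|^2\big)ds .
\]
With $b=(\gamma+\alpha)n$, It\^o's formula gives
\begin{equation}\label{energy}
\sH(X_t)=\sH(X_0)+bt-A_t+M_t,\qquad \langle M\rangle_t=2A_t,
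\end{equation}
where $M$ is a continuous local martingale. Hence $\PP_\sx[\sup_{s\le t}\sH(X_s)\ge R]\le(\sH(\sx)+bt)/R$, and \eqref{GL} has a unique global solution in $\OV\times\R^{2n}$.

A \emph{weight} is a function $\sW=e^{\psi(\sH)}$, where $\psi:[1,+\infty)\to[0,+\infty)$ is $\mathcal C^2$, nondecreasing and concave, with $\lim_{+\infty}\psi'<1$. The space $\bW$ consists of the Borel functions with $\|f\|_\sW=\sup_\sD|f|/\sW<+\infty$. The set $\mathcal P_\sW(\sD)$ consists of the probability measures $\nu$ on $\sD$ with $\nu(\sW)<+\infty$. The letters $c,C$ denote positive constants which may change from line to line.

\begin{defn}
We say that $\Q$ holds with the weight $\sW$ if the following are true, for some $C,\kappa>0$.
\begin{enumerate}[i)]
\item There is exactly one quasi-stationary distribution $\mu_\sD$ in $\mathcal P_\sW(\sD)$. It charges every nonempty open subset of $\sD$.
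\item There are $\lambda_\sD\ge0$ and a continuous positive $\varphi\in\bW$ with $\mu_\sD(\varphi)=1$ such that, for all $t\ge0$ and $f\in\bW$, we have $\mu_\sD P_t^\sD=e^{-\lambda_\sD t}\mu_\sD$, $P_t^\sD\varphi=e^{-\lambda_\sD t}\varphi$, and
\begin{equation}\label{gap}
\big\|e^{\lambda_\sD t}P^\sD_tf-\mu_\sD(f)\varphi\big\|_\sW\le Ce^{-\kappa t}\|f\|_\sW .
\end{equation}
If $\OV\setminus\overline\sO\neq\emptyset$, then $\lambda_\sD>0$.
\item For all $\nu\in\mathcal P_\sW(\sD)$ and $t\ge0$,
\[
\sup_{\mathcal A\in\mathcal B(\sD)}\big|\PP_\nu[X_t\in\mathcal A\mid t<\sig]-\mu_\sD(\mathcal A)\big|\le Ce^{-\kappa t}\,\frac{\nu(\sW)}{\nu(\varphi)} .
\]
\end{enumerate}
\end{defn}

By \eqref{gap}, $\mu_\sD$, $\lambda_\sD$ and $\varphi$ do not depend on the weight, and $P_t^\sD$ has spectral radius $e^{-\lambda_\sD t}$ on $\bW$. When $\sO=\OV$, $\Q$ is geometric ergodicity.

\subsection{Potentials with polynomial growth}
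The next assumption is the one made in \cite{GLNW} when $\gamma>0$.
\medskip

\noindent\textbf{Assumption} \Vp. \textit{$\OV=\R^n$, and for some $k>1$ and all large $|x|$,}
\[
c|x|^k\le V(x)\le C|x|^k,\qquad x\cdot\nabla V(x)\ge c|x|^k .
\]

Define
\[
\delta_*=\begin{cases}|1-2/k|&\text{if }\gamma=0,\\ \max(0,2/k-1)&\text{if }\gamma>0,\end{cases}
\qquad
\tau_\delta(E)=\int_1^Eu^{\delta-1}du .
\]
Thus $\tau_0=\log$, and $\tau_\delta(E)$ is of order $E^\delta$ when $\delta>0$.

\begin{thm}\label{th.poly}
Assume \Vp, with any $k>1$, and let $\sO$ be any domain of $\R^n$.
\begin{enumerate}[(a)]
\item Suppose that $\gamma>0$, or that $|\nabla V(x)|=o(|x|^k)$. Then for every $\theta\in(0,1)$, $\Q$ holds with $\sW=e^{\theta\sH}$, and $P_t^\sD$ is compact on $\bW$ for all $t>0$.
\item Suppose that $\gamma>0$, or that $|\nabla V(x)|=O(|x|^{k-1})$. Then $\Q$ holds with $\sW=\exp(c\,\tau_{\delta_*}(\sH))$ for every large enough $c$. It also holds with $\sW=\exp(c\,\sH^\delta)$ for all $c>0$ and $\delta\in(\delta_*,1)$.
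\end{enumerate}
\end{thm}

The next two theorems show that (a) and (b) are optimal.

\begin{thm}\label{th.none}
Let $\gamma=0$, $n\ge3$ and $k>1$, and let $\omega(r)\to+\infty$ as $r\to+\infty$. There is a smooth potential satisfying \Vp, with $|\nabla V(x)|\le\omega(|x|)|x|^k$ for large $|x|$, which has the following property. If $\R^n\setminus\sO$ is bounded and has nonempty interior, then \eqref{GL} has no quasi-stationary distribution in $\sD$.
\end{thm}

\begin{thm}\label{th.weight}
Let $\gamma\ge0$, $k>1$, $n=2$ and $\sO=\{|x|>1\}$. There are a smooth potential satisfying \Vp\ and $|\nabla V(x)|=O(|x|^{k-1})$, a constant $c_1>0$, and a probability measure $\nu$ on $\sD$ with
\[
\nu\big(\exp(c_1\tau_{\delta_*}(\sH))\big)<+\infty,
\]
such that the laws $\PP_\nu[x_t\in\cdot\mid t<\sig]$, $t\ge0$, are not tight in $\R^2$. In particular, $\nu$ is not attracted to $\mu_\sD$.
\end{thm}

\noindent\textbf{Comments on Theorems \ref{th.poly}--\ref{th.weight}.}
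\begin{enumerate}
\item[\textbf -] In the range covered by \cite[Theorem 1.4]{GLNW}, the logarithm of the weights used there is of order $\sH^\delta$ with $\delta>\delta_*$. Item (b) reaches the endpoint. The weight is then a power of $\sH$ if $k=2$, or if $\gamma>0$ and $k\ge2$. By Theorem~\ref{th.weight}, one can neither lower $\delta_*$ nor take $c$ arbitrarily small.
\item[\textbf -] When $n=1$, (a) holds without any bound on $V'$ (see Section~\ref{sec.ex}).
\item[\textbf -] Some questions remain open. We do not know whether Theorem~\ref{th.none} holds for $n=2$. If $\gamma=0$ and $|\nabla V|=O(|x|^k)$, compactness can fail (Remark~\ref{re.border}), but we do not decide whether $\Q$ can. Theorem~\ref{th.weight} concerns convergence, and does not produce a second quasi-stationary distribution. We do not consider the non-gradient forces or the Nos\'e-Hoover process of \cite{GLNW}.
\end{enumerate}

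\subsection{General and singular potentials}
We now assume only \Vz. The following non-trapping condition says that, at high energy, the process either is killed or dissipates a large amount.
\medskip

\noindent\textbf{Assumption} \NT. \textit{For all $t,h>0$, $\PP_\sx[t<\sig,\ A_t\le h]\to0$ as $\sH(\sx)\to+\infty$, $\sx\in\sD$.}

\begin{thm}\label{th.iff}
Let $\theta\in(0,1)$ and $\sW=e^{\theta\sH}$. The operators $P_t^\sD$, $t>0$, are all compact on $\bW$ if and only if \NT\ holds. In that case $\Q$ holds with $\sW$.
\end{thm}

To state an explicit condition, set $\iota=1$ if $\gamma=0$, and $\iota=0$ if $\gamma>0$.
\medskip

\noindent\textbf{Assumption} \Vv. \textit{$V(x)/|x|\to+\infty$ as $|x|\to+\infty$ in $\sO$. There are $c_V\in(0,1]$, finite constants $m(R)\ge0$, and a bounded $\mathcal C^1$ vector field $\sG$ on $\sO$ with $v\cdot\mathrm{Jac}(\sG)v\ge0$ for all $v$, such that on $\sO$
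\begin{equation}\label{vir}
(x-R\,\sG)\cdot\nabla V-\iota R\,|\nabla V|\ \ge\ c_VV-m(R).
\end{equation}
This is required for all $R\ge1$ if $\gamma=0$, and only for $R=1$ if $\gamma>0$.}

\begin{thm}\label{th.vir}
\Vv\ implies \NT. Suppose in addition that $V\ge c|x|^k$ on $\sO$ for some $k>1$ and, if $\gamma=0$, that $m(R)\le CR^l$ for some $l\ge1$. Then the conclusions of Theorem~\ref{th.poly}\,(b) hold, with $\delta_*$ replaced by
\[
\delta_0=\max\big(0,\ 2/k-1,\ \iota(1-2/l)\big).
\]
\end{thm}

Every superlinear convex potential on $\R^n$ satisfies \Vv\ with $\sG=0$, however fast or anisotropic its growth. Indeed,
\[
x\cdot\nabla V(x)-R|\nabla V(x)|=\min_{|y|\le R}(x-y)\cdot\nabla V(x)\ge V(x)-\max_{|y|\le R}V(y).
\]
The field $\sG$ serves to handle singularities.
\medskip

\noindent\textbf{Assumption} \Vs. \textit{$n=dN$, $\OV$ is a connected component of $\{x^i\ne x^j\text{ for }i\neq j\}$, and $V(x)=U(x)+\sum_{i<j}V_{\mathbf I}(x^i-x^j)\ge1$, where:}
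\begin{enumerate}
\item[\textbf -] \textit{$U:\R^n\to[1,+\infty)$ is superlinear, has a locally Lipschitz gradient, and satisfies \eqref{vir} on $\R^n$ with $\sG=0$ and $\iota=1$, for all $R\ge1$;}
\item[\textbf -] \textit{$\nabla V_{\mathbf I}$ is locally Lipschitz on $\R^d\setminus\{0\}$ and bounded on $\{|y|\ge1\}$, and for some $\mathsf B>0$ and $\beta\ge0$, $\nabla V_{\mathbf I}(y)=-\mathsf B\,y|y|^{-\beta-2}+o(|y|^{-\beta-1})$ as $y\to0$.}
\end{enumerate}

\begin{cor}\label{co.sing}
Under \Vs, for all $\gamma\ge0$ and all subdomains $\sO$ of $\OV$, the conclusions of Theorem~\ref{th.poly}\,(a) hold. If $U$ satisfies \Vp\ and $|\nabla U|=O(|x|^{k-1})$, then those of Theorem~\ref{th.poly}\,(b) hold as well.
\end{cor}

This covers Lennard-Jones, Coulomb and logarithmic interactions. In \cite[Theorem 1.7 and Remark 1.8]{GLNW}, the confinement grows at most quadratically when $\gamma=0$. Finally, no weight is needed in a bounded domain which avoids the singularities.

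\begin{prop}\label{pr.bounded}
If $\overline\sO$ is a compact subset of $\OV$, then $\Q$ holds with $\sW=1$. In particular, the quasi-stationary distribution is unique among all probability measures on $\sD$.
\end{prop}

\section{A spectral criterion: proof of Theorem \ref{th.iff}}

\subsection{Regularity of the killed semigroup}
We use the following result of \cite[Propositions 2.8, 2.11 and 2.12]{GLNW}. Assume \Vz\ with $\OV=\R^n$, and let $\sO$ be a bounded domain. Then for all $\gamma\ge0$ and $t>0$:
\begin{enumerate}
\item[\textbf{(R1)}] $P_t^\sD f$ is continuous on $\sD$ for every bounded Borel function $f$;
\item[\textbf{(R2)}] $P_t^\sD(\sx,\mathsf O)>0$ for every $\sx\in\sD$ and every nonempty open set $\mathsf O\subset\sD$.
\end{enumerate}
(For $\gamma>0$, \textbf{(R2)} is stated there for large $t$ and proved for every $t>0$.)

\begin{lem}\label{le.reg}
Under \Vz, \textup{\textbf{(R1)}} and \textup{\textbf{(R2)}} hold for every subdomain $\sO$ of $\OV$, including $\OV$. For every weight $\sW$ there are $p>1$ and $C$ such that
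\begin{equation}\label{moment}
P_t\sW\le e^{Ct}\sW,\qquad P_t\sW^p\le e^{Ct}\sW^p\qquad(t\ge0).
\end{equation}
Moreover, \textup{\textbf{(R1)}} extends to $f\in\bW$.
\end{lem}

\begin{proof}
Fix a point of $\sO$ and let $\sO_R$ be its connected component in $\sO\cap\{V<R\}$. These bounded domains increase to $\sO$. Set $\sD_R=\sO_R\times\R^{2n}$. Replace $V$ by $\chi V+(1-\chi)(1+|x|^2)$, where $\chi\in\mathcal C_c^\infty(\OV,[0,1])$ equals $1$ near $\{V\le R\}$. This does not change $P_t^{\sD_R}$, which therefore satisfies \textbf{(R1)} and \textbf{(R2)}. On $\sD_R$ we have $P_t^\sD\ge P_t^{\sD_R}$ and
\[
|P_t^\sD f-P_t^{\sD_R}f|\le\|f\|_\infty(\sH+bt)/R .
\]
Both properties follow for $\sD$.

Let $\mathcal L$ be the generator. By \eqref{energy},
\[
\mathcal L\sW/\sW=b\psi'(\sH)-(\gamma|v|^2+\alpha|z|^2)\,(\psi'-\psi'^2-\psi'')(\sH).
\]
The last factor is nonnegative for large $\sH$, so $\mathcal L\sW\le C\sW$ and $P_t\sW\le e^{Ct}\sW$. For $p>1$ close to $1$, $\sW^p$ is also a weight, which gives \eqref{moment}. Finally, $|P_t^\sD(f\mathbf 1_{\sW>R})|\le\|f\|_\sW R^{1-p}e^{Ct}\sW^p$ tends to $0$ locally uniformly as $R\to+\infty$. This gives the last assertion.
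\end{proof}

\subsection{From contraction at high energy to $\Q$}
For a weight $\sW$, set
\[
\mathsf k_t(\sW)=\limsup_{\sH(\sx)\to+\infty,\ \sx\in\sD}\frac{P_t^\sD\sW(\sx)}{\sW(\sx)} .
\]
Fix a closed ball $K\subset\sD$ of positive radius, and let $r_0=\min_KP_1^\sD\mathbf 1_K$. By Lemma~\ref{le.reg}, $r_0>0$. This number does not depend on the weight.

\begin{prop}\label{pr.PF}
If $\mathsf k_1(\sW)<r_0$, then $\Q$ holds with $\sW$. If $\mathsf k_t(\sW)=0$ for all $t>0$, then $P_t^\sD$ is compact on $\bW$ for all $t>0$.
\end{prop}

\begin{proof}
We work with complex-valued functions.
\medskip

\noindent\textbf{Step 1: compactness.} Write $P_t^\sD=\mathsf S+\mathsf T$, where $\mathsf S=\mathbf 1_{\sH\le R}P_t^\sD$. Then $\|\mathsf T\|\to\mathsf k_t(\sW)$ as $R\to+\infty$. We claim that $\mathsf S\mathsf T^i\mathsf S$ is compact for every $i\ge0$.

Let $(\sx_q)$ be dense in $\sD$ and set $\pi=\sum_q2^{-q}P_t^\sD(\sx_q,\cdot)$. By \textbf{(R1)}, $P_t^\sD(\sx,\cdot)\ll\pi$ for every $\sx$. Let $\|f_j\|_\sW\le1$. Along a subsequence, $f_j/\sW\to f/\sW$ weakly-$*$ in $L^\infty(\pi)$, for some $f$ with $\|f\|_\sW\le1$. Hence $\mathsf S(f_j-f)\to0$ pointwise. By dominated convergence, $g_j=\mathsf T^i\mathsf S(f_j-f)\to0$ pointwise, and $|g_j|\le C\sW$.

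Extend $G_j=\sup_{j'\ge j}|g_{j'}|$ by $0$ outside $\sD$. By Lemma~\ref{le.reg}, the functions $P_tG_j$ are continuous on $\OV\times\R^{2n}$, and they decrease to $0$. By Dini's theorem the convergence is uniform on the compact set $\{\sH\le R\}$. Since $|\mathsf Sg_j|\le\mathbf 1_{\sH\le R}P_tG_j$, the claim follows.

If $\mathsf k_t(\sW)=0$, then $P_{2t}^\sD$ is the norm limit, as $R\to+\infty$, of the compact operators $\mathsf S^2$. This proves the second assertion.
\medskip

\noindent\textbf{Step 2: the principal eigenvalue.} Let $t=1$ and $Q=P_1^\sD$, and choose $R$ such that $\|\mathsf T\|<r_0$. In the expansion of $(\mathsf S+\mathsf T)^j$, every term with at least two factors $\mathsf S$ is compact. The other terms have total norm at most $\|\mathsf T\|^j+j\|\mathsf S\|\|\mathsf T\|^{j-1}$. So the essential spectral radius of $Q$ is at most $\|\mathsf T\|$, and the spectrum outside the disc of that radius consists of isolated poles of finite rank \cite{Nus}.

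Since $Q\mathbf 1_K\ge r_0\mathbf 1_K$, the spectral radius $r$ of $Q$ is at least $r_0$. It belongs to the spectrum because $Q$ is positive \cite[Chapter V]{Sch}. Hence it is a pole, of some order $q$. The operator
\[
\Pi=\lim_{s\downarrow r}(s-r)^q(s-Q)^{-1}
\]
is nonzero and satisfies $Q\Pi=\Pi Q=r\Pi$. As a norm limit of nonnegative kernels, it is a nonnegative kernel. Normalizing $\Pi\sW$ and a nonzero measure $\Pi(\sx,\cdot)$, we get a nonzero $\varphi\ge0$ in $\bW$ and $\mu\in\mathcal P_\sW(\sD)$ with $Q\varphi=r\varphi$ and $\mu Q=r\mu$. By Lemma~\ref{le.reg}, $\varphi$ is continuous and positive, and $\mu$ has full support. We impose $\mu(\varphi)=1$.
\medskip

\noindent\textbf{Step 3: the spectral gap.} Let $Qf=\zeta f$ with $|\zeta|=r$ and $f\ne0$. Then $f$ is continuous and $Q|f|\ge r|f|$. Integrating against $\mu$ and using continuity gives $Q|f|=r|f|=|Qf|$ everywhere. Each measure $Q(\sx,\cdot)$ has full support, so $f$ is a constant multiple of $|f|$. Thus $\zeta=r$ and $\mu(f)\neq0$. Applying this to $f-\mu(f)\varphi$ shows that $f=\mu(f)\varphi$. The equation $(Q-r)g=\varphi$ has no solution, since $\mu(\varphi)\ne0$. So $r$ is an algebraically simple eigenvalue, and it is the only point of the spectrum of modulus $r$. It follows that $r^{-j}Q^j\to\varphi\otimes\mu$ in norm, exponentially fast.
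\medskip

\noindent\textbf{Step 4: conclusion.} Since $P_t^\sD$ commutes with $Q$, we have $P_t^\sD\varphi=c(t)\varphi$. The function $c$ is positive, multiplicative and locally bounded, so $c(t)=r^t$. Since $(\mu P_t^\sD)Q=r\mu P_t^\sD$, Step 3 gives $\mu P_t^\sD=r^t\mu$. Set $\mu_\sD=\mu$ and $\lambda_\sD=-\log r$. Then \eqref{gap} follows from Step 3 and \eqref{moment}. We have $r=\mu(Q1)\le1$. If $\OV\setminus\overline\sO\ne\emptyset$, then \textbf{(R2)} for the domain $\OV$ gives $Q1<1$ everywhere, so $r<1$. This proves ii).

Let $\varepsilon=Ce^{-\kappa t}\nu(\sW)$. If $\varepsilon\le\nu(\varphi)/2$, then \eqref{gap}, applied to $\mathbf 1_{\mathcal A}-\mu(\mathcal A)$ and to $1$, bounds the left side of iii) by $2\varepsilon/\nu(\varphi)$. Otherwise this bound exceeds $1$ and is trivial. This proves iii), which implies the uniqueness in i).
\end{proof}

\subsection{From dissipation to contraction}
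We use two standard consequences of $\langle M\rangle=2A$. For $\theta,u,h>0$,
\begin{equation}\label{mart}
\PP_\sx\Big[\sup_{s\ge0}(M_s-\theta A_s)\ge u\Big]\le e^{-\theta u},\qquad
\PP_\sx\Big[\sup_{s\le t}|M_s|\ge u,\ A_t\le h\Big]\le\frac{2h}{u^2}.
\end{equation}
The first holds because $e^{\theta M-\theta^2A}$ is a supermartingale. The second is Doob's inequality for $M$ stopped when $A$ exceeds $h$.

\begin{lem}\label{le.contr}
Let $\sW=e^{\psi(\sH)}$ be a weight and $t>0$. There are $C>0$ and $p>1$ such that, for all $\sx\in\sD$ and $h\ge8bt$,
\[
\frac{P_t^\sD\sW(\sx)}{\sW(\sx)}\le e^{-\psi'(\sH(\sx))h/2}+C\Big(\PP_\sx[t<\sig,\ A_t\le h]+e^{-h/32}\Big)^{1-1/p}.
\]
\end{lem}

\begin{proof}
Suppose that $A_t>h$ and $M_t-A_t/4<h/8$. Then \eqref{energy} gives $\sH(X_t)\le\sH(\sx)-h/2$. By concavity, $\sW(X_t)\le e^{-\psi'(\sH(\sx))h/2}\sW(\sx)$. By \eqref{mart}, the rest of the event $\{t<\sig\}$ has probability at most $\PP_\sx[t<\sig,A_t\le h]+e^{-h/32}$. On it we use H\"older's inequality and \eqref{moment}.
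\end{proof}

\begin{proof}[Proof of Theorem \ref{th.iff}]
Assume \NT. In Lemma~\ref{le.contr}, let $\sH(\sx)\to+\infty$ and then $h\to+\infty$. This gives $\mathsf k_t(e^{\theta\sH})=0$ for all $t>0$, and Proposition~\ref{pr.PF} applies.

Conversely, assume that $P_t^\sD$ is compact, and let $f_R=\sW\mathbf 1_{\sH>R}$. As $R\to+\infty$, $P_t^\sD f_R$ decreases to $0$ pointwise, hence in norm. If $A_t\le h$ and $|M_t|<u$, then $\sH(X_t)>\sH(\sx)-h-u$. So for $\sH(\sx)>R+h+u$,
\[
\PP_\sx[t<\sig,\ A_t\le h]\le2h/u^2+e^{\theta(h+u)}\|P_t^\sD f_R\|_\sW .
\]
Letting $\sH(\sx)$, $R$ and $u$ tend to $+\infty$, in this order, gives \NT.
\end{proof}

\section{Dissipation at high energy: proofs of Theorems \ref{th.vir} and \ref{th.poly}}

\subsection{A localized virial estimate}
Set $\rho(E)=\sup\{|x|:\ x\in\sO,\ V(x)\le2E\}$. Under \Vv, $\rho(E)=o(E)$.

\begin{lem}\label{le.vir}
Assume \Vv\ and fix $t>0$. There is a constant $C_*$ with the following property. Let $\sx\in\sD$, $E=\sH(\sx)$, $h\ge1$ and $R\ge1$, with $R=1$ if $\gamma>0$. If
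\begin{equation}\label{cond}
c_VE>m(R)+C_*\Big(h+\sqrt h\,(\rho(E)+R)+R\sqrt E+\iota\,\frac{Eh}{R^2}\Big),
\end{equation}
then $\PP_\sx[t<\sig,\ A_t\le h]\le C_*/h$.
\end{lem}

\begin{proof}
Write $\sx=(x_0,v_0,z_0)$ and $\rho=\rho(E)$. The constants below depend only on $t,n,\alpha,\lambda,\gamma$ and $\sup|\sG|$.
\medskip

\noindent\textbf{Step 1: the multiplier.} Set $a=x_0+\iota z_0/\lambda$ and
\[
\Theta(u)=\frac{2u}{\sqrt{1+4|u|^2/R^2}},\qquad \sY(x)=x-R\,\sG(x)-\iota\,\Theta(x-a).
\]
We have $|\Theta|\le R$. The matrix $\mathrm{Jac}(\Theta)(u)$ is symmetric, with eigenvalues at least $2(1+4|u|^2/R^2)^{-3/2}\ge2-12|u|^2/R^2$. Hence $|\sY(x)-x|\le CR$ and, by \eqref{vir},
\begin{equation}\label{mult}
\nabla V\cdot\sY-v\cdot\mathrm{Jac}(\sY)v\ge c_VV+|v|^2-m(R)-2(1-\iota)|v|^2-12\iota\,\frac{|v|^2|x-a|^2}{R^2}.
\end{equation}

\noindent\textbf{Step 2: a good event.} Let $\phi(s)=30t^{-5}s^2(t-s)^2$. Then $\int_0^t\phi=1$, and $\phi,\phi'$ vanish at $0$ and $t$. Let $\zeta$ be the minimum of $\sig$ and of the first time at which $\sH(X_s)=2E$. Set
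\[
\mathcal N=\sqrt{2\gamma}\int_0^{t\wedge\zeta}\phi(s)\,\sY(x_s)\cdot dW_s .
\]
Then $\EE_\sx[\mathcal N^2]\le C(\rho+R)^2$. By \eqref{mart} and the inequalities of Doob and Chebyshev, outside an event of probability at most $C/h$, the condition $A_t\le h$ implies
\begin{equation}\label{good}
\sup_{s\le t}|M_s|\le h,\qquad\sup_{s\le t}|B_s|\le\sqrt h,\qquad|\mathcal N|\le\sqrt h\,(\rho+R).
\end{equation}
It is therefore enough to show that, for $C_*$ large, no path satisfies $t<\sig$, $A_t\le h$ and \eqref{good}. Consider such a path.

By \eqref{energy} and \eqref{cond}, $|\sH(X_s)-E|\le(2+bt)h<E$ on $[0,t]$. Thus $\zeta>t$, $|x_s|\le\rho$ and $|v_s|^2\le4E$. We claim that
\begin{equation}\label{close}
\int_0^t|x_s-a|^2ds\le Ch .
\end{equation}
If $\gamma>0$, this follows from $\int_0^t|v_s|^2ds\le h/\gamma$. If $\gamma=0$, the last equation of \eqref{GL} integrates to
\[
\lambda(x_s-a)=-z_s-\alpha\int_0^sz_u\,du+\sqrt{2\alpha}\,B_s,
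\]
and \eqref{close} follows from $\int_0^t|z_s|^2ds\le h/\alpha$ and \eqref{good}. In particular $|a|\le\rho+C\sqrt h$.
\medskip

\noindent\textbf{Step 3: the virial identity.} The path $s\mapsto x_s$ is $\mathcal C^1$. It\^o's formula for $\phi(s)\,v_s\cdot\sY(x_s)$ gives, with all integrals over $[0,t]$,
\begin{equation}\label{ident}
\int\phi\,\big(\nabla V\cdot\sY-v\cdot\mathrm{Jac}(\sY)v\big)=\int\phi'\,v\cdot\sY+\int\phi\,(\lambda z-\gamma v)\cdot\sY+\mathcal N .
\end{equation}
We have $c_VV+|v|^2\ge c_V\sH-|z|^2/2$. So by \eqref{mult} and \eqref{close}, the left side of \eqref{ident} is at least
\[
c_VE-m(R)-Ch-C\iota Eh/R^2 .
\]
On the right side, an integration by parts and \eqref{close} give
\[
\Big|\int\phi'\,v\cdot x\Big|=\frac12\Big|\int\phi''\,(|x|^2-|a|^2)\Big|\le C\sqrt h\,(\rho+\sqrt h).
\]
Moreover $|\int\phi'\,v\cdot(\sY-x)|\le CR\sqrt E$. The last two terms of \eqref{ident} are at most $C\sqrt h(\rho+R)$, by the Cauchy--Schwarz inequality and \eqref{good}. These bounds contradict \eqref{cond} if $C_*$ is large enough.
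\end{proof}

\subsection{Proof of Theorem \ref{th.vir}}
Fix $t>0$ and $h\ge1$. If $\gamma=0$, choose $R\ge1$ such that $C_*h/R^2\le c_V/2$. Since $\rho(E)=o(E)$, \eqref{cond} holds for large $E$. Hence
\[
\limsup_{\sH(\sx)\to+\infty}\PP_\sx[t<\sig,\ A_t\le h]\le C_*/h .
\]
The left side is nondecreasing in $h$, so it vanishes for every $h$. This is \NT.

Under the additional assumptions, $\rho(E)\le CE^{1/k}$. Take $t=1$ and, for $\varepsilon\in(0,1)$,
\[
h=\varepsilon E^{1-\delta_0},\qquad R=\varepsilon^{1/4}E^{(1-\delta_0)/2}\ \text{ if }\gamma=0,\qquad R=1\ \text{ if }\gamma>0 .
\]
We have $0<1-\delta_0\le\min(1,2-2/k)$, and also $1-\delta_0\le2/l$ if $\gamma=0$. So for large $E$, we have $h,R\ge1$ and
\[
h\le\varepsilon E,\quad\sqrt h\,\rho(E)\le C\sqrt\varepsilon E,\quad R\le\varepsilon^{1/4}\sqrt E,\quad\iota h/R^2\le\sqrt\varepsilon,\quad m(R)\le C\varepsilon^{1/4}E .
\]
The right side of \eqref{cond} is then at most $C\varepsilon^{1/4}E$. Fix $\varepsilon$ so small that \eqref{cond} holds for large $E$. Since $h\to+\infty$, Lemmas~\ref{le.contr} and~\ref{le.vir} give, for every weight,
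\[
\mathsf k_1(e^{\psi(\sH)})\le\limsup_{E\to+\infty}\exp\Big(-\frac\varepsilon2\,\psi'(E)E^{1-\delta_0}\Big).
\]
For $\psi=c\,\tau_{\delta_0}$ the right side is $e^{-c\varepsilon/2}$, which is less than $r_0$ for large $c$. For $\psi(E)=cE^\delta$ with $\delta\in(\delta_0,1)$, it is $0$. We conclude by Proposition~\ref{pr.PF}.\qed

\subsection{Proof of Theorem \ref{th.poly}}\label{sec.ex}
We check \Vv\ with $\sG=0$. If $\gamma>0$, it follows at once from \Vp. Let $\gamma=0$. If $|\nabla V|=o(|x|^k)$, then for each $R$ we have
\[
x\cdot\nabla V-R|\nabla V|\ge\tfrac12\,x\cdot\nabla V\ge c_VV
\]
outside a ball, with $c_V$ independent of $R$. This gives \eqref{vir}. When $n=1$, the same inequalities hold with no bound on $V'$, because $|V'|=xV'/|x|$ for large $|x|$. If $|\nabla V|=O(|x|^{k-1})$, Young's inequality gives $R|\nabla V|\le\frac12x\cdot\nabla V+CR^k$. We can then take $l=k$, for which $\delta_0=\delta_*$. The theorem follows from Theorems~\ref{th.iff} and~\ref{th.vir}.\qed

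\subsection{Singular interactions: proof of Corollary \ref{co.sing}}
Set $I=V-U$ and $S=\sum_{i<j}|x^i-x^j|^{-\beta-1}$. Integrating $\nabla V_{\mathbf I}$ along rays shows that $V_{\mathbf I}(y)\to+\infty$ as $y\to0$, and that
\[
-C(1+|x|)\le I\le C(1+|x|+S).
\]
Since $U$ is superlinear, $V\ge U/2-C$, and \Vz\ holds. From $\xi\cdot\nabla I=\sum_{i<j}(\xi^i-\xi^j)\cdot\nabla V_{\mathbf I}(x^i-x^j)$ we also get
\[
|\nabla I|\le C(1+S),\qquad|x\cdot\nabla I|\le C(1+|x|+S).
\]
Following \cite{LM}, let $\sG_0=\nabla\sum_{i<j}|x^i-x^j|$. This field is bounded and smooth on $\OV$, and its Jacobian is nonnegative by convexity. Its components are $\sG_0^i=\sum_{j\ne i}(x^i-x^j)/|x^i-x^j|$. Since the map $u\mapsto u/|u|$ is monotone,
\[
(x^i-x^j)\cdot(\sG_0^i-\sG_0^j)\ge2|x^i-x^j| .
\]
The expansion of $\nabla V_{\mathbf I}$ then gives $-\sG_0\cdot\nabla I\ge\mathsf BS-C$. Take $\sG=L\sG_0$ with $L$ a large constant. For all $R\ge1$,
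\[
(x-R\,\sG)\cdot\nabla I-R|\nabla I|\ge S-C(R+|x|).
\]
Let $c_U,m_U$ be the constants in \eqref{vir} for $U$, and let $L'=1+\sup|\sG|$. Then
\[
(x-R\,\sG)\cdot\nabla U-R|\nabla U|\ge c_UU-m_U(L'R).
\]
Add these two inequalities, and use $|x|=o(U)$ and $V\le C(U+S)$. This gives \eqref{vir} with $\iota=1$, hence also with $\iota=0$, and with $m(R)=m_U(L'R)+CR$. Under the additional assumption on $U$, we have $V\ge c|x|^k$ and $m(R)\le CR^k$, by Section~\ref{sec.ex}. Theorems~\ref{th.iff} and~\ref{th.vir} apply.\qed

\subsection{Bounded domains: proof of Proposition \ref{pr.bounded}}
Solving the linear equation satisfied by $z+\lambda x$ gives
\begin{equation}\label{zform}
z_s=e^{-\alpha s}(z_0+\lambda x_0)-\lambda x_s+\int_0^se^{-\alpha(s-u)}\big(\alpha\lambda x_u\,du+\sqrt{2\alpha}\,dB_u\big).
\end{equation}
An integration by parts shows that $|\int_0^se^{-\alpha(s-u)}dB_u|\le2\sup_{u\le s}|B_u|$. Fix $t>0$ and set $Y=1+\sup_{s\le t}(|B_s|+|W_s|)$. On $\{t<\sig\}$, $x_s$ and $\nabla V(x_s)$ are bounded, so $z_s=e^{-\alpha s}z_0+O(Y)$ for $s\le t$. Integrating the equation for $v$ twice, we obtain
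\[
sv_0+g(s)z_0=O(Y),\qquad g(s)=\lambda\alpha^{-2}(\alpha s-1+e^{-\alpha s}).
\]
The function $g$ is strictly convex and $g(0)=0$. So the vectors $(s,g(s))$ for $s=t/2$ and $s=t$ are independent, and $|v_0|+|z_0|\le CY$. As $V$ is bounded on $\sO$, it follows that $\PP_\sx[t<\sig]\to0$ when $\sH(\sx)\to+\infty$. Thus $\mathsf k_t(1)=0$, and Proposition~\ref{pr.PF} applies.\qed

\section{Optimality: proofs of Theorems \ref{th.none} and \ref{th.weight}}

\subsection{Quadratic potentials}\label{sec.lin}
Both examples use potentials which are exactly quadratic in suitable regions. Let $\bar V$ be a positive definite quadratic form, and set $\|\sx\|^2=2\bar V(x)+|v|^2+|z|^2$. The solution of \eqref{GL} with potential $\bar V$ is
\[
\bar X_t=e^{t\mathbb A}\bar X_0+Z_t .
\]
Here $e^{t\mathbb A}$ is a contraction for $\|\cdot\|$, and $Z$ is a centered Gaussian process which depends linearly on the Brownian paths. By \eqref{energy}, $\|Z_t\|^2-2bt$ is a supermartingale. The Gaussian law with density proportional to $e^{-\|\sx\|^2/2}$ is invariant, so $\EE\|Z_t\|^2\le3n$. The maximal inequality for nonnegative supermartingales gives, for all $T,u>0$ and $i\ge0$,
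\begin{equation}\label{Z}
\PP\Big[\sup_{[0,T]}\|Z\|>u\Big]\le\frac{2bT}{u^2},\qquad\PP\Big[\sup_{[i,i+1]}\|Z\|>u\Big]\le\frac{3n+2b}{u^2}.
\end{equation}
These bounds do not depend on $\bar V$.

We also use the Gaussian correlation inequality \cite{Roy,LaM}: if $\mathbf g$ is a centered Gaussian measure on a Euclidean space and $K_1,K_2$ are closed symmetric convex sets, then $\mathbf g(K_1\cap K_2)\ge\mathbf g(K_1)\mathbf g(K_2)$. Apply it to the values of $Z$ at finitely many times, and pass to the limit. For integer $T$ and $u^2>3n+2b$, this gives
\begin{equation}\label{GCI}
\PP\Big[\sup_{[0,T]}\|Z\|\le u\Big]\ge\Big(1-\frac{3n+2b}{u^2}\Big)^T .
\end{equation}

\subsection{Proof of Theorem \ref{th.none}}
We first take $n=3$ and write $x=(y,x_3)\in\R^2\times\R$.
\medskip

\noindent\textbf{Step 1: the potential.} Let $V_0=(1+|x|^2)^{k/2}$ and $\ell_j=1/j$. We choose radii $r_j\ge8j$ with $r_{j+1}\ge100r_j$. Each $r_j$ will be taken large enough in terms of $j$. Fix smooth functions as follows:
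\begin{itemize}
\item[\textbf -] $\chi:\R\to[0,1]$ is nondecreasing, equals $0$ on $(-\infty,1/4]$ and equals $1$ on $[1/2,+\infty)$;
\item[\textbf -] $\eta:\R\to[0,1]$ is supported in $(1/8,8)$ and equals $1$ on $[1/4,4]$;
\item[\textbf -] $q:(0,+\infty)\to(0,+\infty)$ satisfies $q'>0$, $q(u)=u^2$ for $u\le2$, and $q(u)=4u^k$ for $u\ge3$;
\item[\textbf -] $g\ge0$ is supported in $(-2,2)$, and $g(u)=u^2/2$ on $[-1,1]$.
\end{itemize}
With a constant $L$ to be chosen, set
\[
\beta_j(x)=\chi\Big(\frac{x_3}{r_j}\Big)\eta\Big(\frac{r_j|y|}{\ell_jx_3}\Big),\qquad
U_j(x)=Lr_j^k\,q\Big(\frac{|y|}{\ell_j}\Big)+j^2g\Big(\frac{x_3-r_j}j\Big),
\]
and
\[
V=V_0+\sum_{j\ge1}\beta_j\,(U_j-V_0).
\]
The function $\beta_j$ is smooth and supported in
\[
\mathcal C_j=\big\{x_3\ge r_j/4,\ \ 1/8\le r_j|y|/(\ell_jx_3)\le8\big\}.
\]
These sets are disjoint and form a locally finite family, so $V$ is smooth.

In the following estimates, the constants do not depend on $j$. On $\mathcal C_j$ we have $|x|\asymp x_3$, and $u=|y|/\ell_j$ satisfies $u\ge1/32$ and $u\asymp x_3/r_j$. Hence
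\[
r_j^kq(u)\asymp r_j^kuq'(u)\asymp|x|^k .
\]
Fix $L$ such that $U_j\ge V_0$ on $\mathcal C_j$ for all $j$. The second term of $U_j$ is $O(j^2)$, its gradient is $O(j)$, and it vanishes unless $|x_3-r_j|\le2j$. Since $k>1$, for $r_j$ large enough we have on $\mathcal C_j$
\[
U_j\le C|x|^k,\qquad x\cdot\nabla U_j\ge c|x|^k,\qquad|\nabla U_j|\le C|x|^k/\ell_j .
\]
Moreover $|\nabla\beta_j|\le C/\ell_j$. We also have $x\cdot\nabla\beta_j\ge0$, because the factor $\eta$ is constant along rays. Therefore, on $\mathcal C_j$,
\[
x\cdot\nabla V\ge(1-\beta_j)\,x\cdot\nabla V_0+\beta_j\,x\cdot\nabla U_j\ge c|x|^k,\qquad|\nabla V|\le C|x|^k/\ell_j .
\]
Thus \Vp\ holds. The required gradient bound holds if $r_j$ is so large that $\omega\ge2C/\ell_j$ on $[r_j/4,+\infty)$.

On the tube $\mathcal T_j=\{\ell_j/2\le|y|\le2\ell_j,\ |x_3-r_j|\le j\}$ we have $\beta_j=1$, and so
\[
V(x)=\tfrac12\Omega_j^2|y|^2+\tfrac12(x_3-r_j)^2,\qquad\Omega_j^2=2Lr_j^k/\ell_j^2 .
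\]
We finally take $r_j$ so large that $j/\Omega_j\le\ell_j/2$. For large $j$, $\mathcal T_j\subset\sO$.
\medskip

\noindent\textbf{Step 2: staying in the tube.} Fix a large $j$ and move the origin to $(0,r_j)$. We apply Section~\ref{sec.lin} to the quadratic form above. As $\gamma=0$, we can write $Z=Z[B]$. Identify $\R^2$ with $\mathbf C$, and let $\Xi_t=(x_t^\circ,\dot x_t^\circ,-\lambda x^\circ_t)$, where
\[
x_t^\circ=\Big(\ell_j\exp\big(it\sqrt{\Omega_j^2+\lambda^2}\big),\,0\Big).
\]
This path solves the linear equation with $B$ replaced by the function $w$ given by $w_0=0$ and $\dot w_t=-\lambda\sqrt{\alpha/2}\,x_t^\circ$. Therefore
\[
\bar X_t=\Xi_t+e^{t\mathbb A}(\bar X_0-\Xi_0)+Z_t[B-w].
\]
Let $\bar X_0$ belong to the open set $\mathsf O_j=\{\|\sx-\Xi_0\|<1\}$, and suppose that $\|Z[B-w]\|\le j-1$ on $[0,T]$. Then $\|\bar X-\Xi\|\le j$, so the position of $\bar X$ stays in $\mathcal T_j$. In that case $X=\bar X$ on $[0,T]$ and $T<\sig$.

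If $\mathcal S=-\mathcal S$ is a Borel set of paths on $[0,T]$, the Cameron--Martin formula gives
\[
\PP[B-w\in\mathcal S]=e^{-\frac12\int_0^T|\dot w|^2}\,\EE\Big[\mathbf 1_{\mathcal S}(B)\cosh\int_0^T\dot w\cdot dB\Big]\ge e^{-\alpha\lambda^2\ell_j^2T/4}\,\PP[B\in\mathcal S].
\]
Combining this with \eqref{GCI}, we get for all $\sx\in\mathsf O_j$ and all integers $T$
\begin{equation}\label{surv}
\PP_\sx[T<\sig]\ge e^{-\varepsilon_jT},\qquad\varepsilon_j=\frac{\alpha\lambda^2\ell_j^2}4-\log\Big(1-\frac{9+6\alpha}{(j-1)^2}\Big).
\end{equation}
Note that $\varepsilon_j\to0$ as $j\to+\infty$.
\medskip

\noindent\textbf{Step 3: conclusion.} Suppose that $\nu$ is a quasi-stationary distribution. Then $\nu P_1^\sD=r\nu$, where $r=\PP_\nu[1<\sig]$. By \textbf{(R2)} for $\sO$ and for $\R^3$, we have $0<r<1$ and $\nu(\mathsf O_j)>0$. By \eqref{surv}, $r^T\ge\nu(\mathsf O_j)e^{-\varepsilon_jT}$ for all integers $T$. Hence $r\ge e^{-\varepsilon_j}$ for all large $j$, which is a contradiction.

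For $n>3$, add $\sum_{i>3}(1+x_i^2)^{k/2}$ to $V$. The growth conditions are preserved, and the first three coordinates evolve on their own. Since $\mathcal T_j\times\R^{n-3}\subset\sO$ for large $j$, the same proof applies.\qed

\begin{rem}\label{re.border}
With $\ell_j=1$ for all $j$, the construction gives $|\nabla V|=O(|x|^k)$. Start from $\Xi_0$, whose energy tends to infinity with $j$, and fix $u$ with $u^2\ge12\alpha$. For large $j$, Step 2 and \eqref{Z} show that $1<\sig$ and $A_1\le\alpha(\lambda+u)^2$ with probability at least $\frac12e^{-\alpha\lambda^2/4}$. So \NT\ fails. By Theorem~\ref{th.iff}, the compactness in Theorem~\ref{th.poly}\,(a) is lost if $o$ is replaced by $O$.
\end{rem}

\subsection{Proof of Theorem \ref{th.weight}}
Write $\tau=\tau_{\delta_*}$. If $k=2$, let $V=1+|x|^2/2$. Otherwise, choose a smooth function $f$ on $(0,+\infty)$ such that
\[
f'>0,\qquad f(s)=s^2/2\ \text{ on }[1,4],\qquad f(16s)=16^kf(s).
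\]
This is possible because $f(4)=8<16^k/2=f(16)$. Let $V\ge1$ be smooth and radial, with $V=1+f(|x|)$ for $|x|\ge1$. By self-similarity, $V$ satisfies \Vp\ and $|\nabla V|=O(|x|^{k-1})$. For $r=16^j$,
\[
V=1+\tfrac12\Omega^2|x|^2\quad\text{on }\{r\le|x|\le4r\},\qquad\Omega^2=r^{k-2}.
\]

\noindent\textbf{Step 1: slow descent.} We find $a>0$ and points $\sx_j$, with energies $E\asymp r^k$, such that
\begin{equation}\label{slow}
\PP_{\sx_j}\big[\,|x_t|\ge c\sqrt r\ \text{ for all }t\le T_j\big]\longrightarrow1,\qquad T_j=a\,\tau(E).
\end{equation}
Identify $\R^2$ with $\mathbf C$. If $\zeta$ is a root of
\[
p(\zeta)=(\zeta+\alpha)(\zeta^2+\gamma\zeta+\Omega^2)+\lambda^2\zeta,
\]
then $\zeta\ne-\alpha$, and $\Xi_t=3re^{\zeta t}\big(1,\zeta,-\lambda\zeta/(\zeta+\alpha)\big)$ solves the noiseless equation with potential $\Omega^2|x|^2/2$. In particular $\mathrm{Re}\,\zeta\le0$.
\smallskip

\emph{The case $\delta_*>0$.} If $k<2$, then $\Omega\to0$. For $\Omega=0$, the root $0$ of $p$ is simple, so there is a root $\zeta=O(\Omega^2)$.

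If $k>2$ and $\gamma=0$, then $\Omega\to+\infty$ and $p(\zeta)=(\zeta+\alpha)(\zeta^2+\Omega^2+\lambda^2)-\alpha\lambda^2$. This polynomial has a real root in $(-\alpha,-\alpha+\alpha\lambda^2\Omega^{-2})$. The sum of its roots is $-\alpha$ and their product is $-\alpha\Omega^2$. So the other two roots are conjugate, with $|\zeta|\sim\Omega$ and $\mathrm{Re}\,\zeta=O(\Omega^{-2})$. We take one of them.

In both cases $\sx_j=\Xi_0$ has energy $E\asymp r^k$, and $|\mathrm{Re}\,\zeta|\le Cr^{-|k-2|}\le CE^{-\delta_*}$. For $a$ small, the position of $\Xi$ has modulus in $[2r,3r]$ up to time $T_j$. By \eqref{Z}, $\|Z\|\le\Omega r$ on $[0,T_j]$ with probability at least $1-2bT_j/r^k\to1$. On this event the linear solution stays in $\{r\le|x|\le4r\}$, and so it coincides with $X$. This gives \eqref{slow}.
\smallskip

\emph{The case $k=2$.} The equation is linear and $\Omega=1$. Take any root $\zeta$ and $\sx_j=\Xi_0$. For $a$ small, $|e^{\zeta t}|\ge r^{-1/2}$ for $t\le T_j=a\log E$. By \eqref{Z}, $\|Z\|\le\sqrt r$ on $[0,T_j]$ with probability tending to $1$. This gives \eqref{slow}.
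\smallskip

\emph{The case $k>2$, $\gamma>0$.} Start from $x_0=(r,0)$, $v_0=(0,r^{k/2})$, $z_0=0$. Here $T_j=a\log E$. Let $\mathcal N_t=\int_0^tx_s\wedge dW_s$. By \eqref{energy}, \eqref{mart} and Doob's inequality, with probability tending to $1$ we have on $[0,T_j]$
\[
\sH(X_t)\le2E,\qquad|B_t|\le r,\qquad|\mathcal N_t|\le r^2 .
\]
On this event $|x_t|\le Cr$ and $|v_t|\le Cr^{k/2}$, and $|z_t|\le Cr$ by \eqref{zform}. Since $V$ is radial, the angular momentum $\Lambda=x\wedge v$ satisfies
\[
d\Lambda_t=(-\gamma\Lambda_t+\lambda\,x_t\wedge z_t)\,dt+\sqrt{2\gamma}\,d\mathcal N_t .
\]
Hence $\Lambda_t\ge e^{-\gamma T_j}r^{1+k/2}-Cr^2$. Let $\varepsilon=\frac12\min(1,k/2-1)$, and take $a$ so small that $e^{-\gamma T_j}\ge r^{-\varepsilon}$. For large $r$ we get $|x_t|\ge\Lambda_t/|v_t|\ge cr^{1-\varepsilon}$, which gives \eqref{slow}.
\medskip

\noindent\textbf{Step 2: the initial law.} By Theorem~\ref{th.poly}, $\lambda_\sD>0$, and $\PP_\sx[t<\sig]=O(e^{-\lambda_\sD t})$ for each fixed $\sx$. Set
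\[
p_j=e^{-\lambda_\sD T_j/2},\qquad c_1=a\lambda_\sD/4 .
\]
For fixed $i$ we have $\PP_{\sx_i}[T_j<\sig]=O(p_j^2)$. We can therefore pass to a subsequence, still indexed by $j$, along which $c\sqrt r>j$, the probabilities in \eqref{slow} are at least $1/2$, and
\[
p_{j+1}\le p_j/2,\qquad\sum_{i<j}p_i\,\PP_{\sx_i}[T_j<\sig]\le p_j .
\]
Let $\nu$ be the probability measure proportional to $\sum_jp_j\delta_{\sx_j}$. Since $p_je^{c_1\tau(\sH(\sx_j))}=\sqrt{p_j}$, we have $\nu(e^{c_1\tau(\sH)})<+\infty$. On the other hand, for every $j$,
\[
\PP_\nu\big[\,|x_{T_j}|\ge j\ \big|\ T_j<\sig\big]\ge\frac{p_j/2}{p_j+\sum_{i\ge j}p_i}\ge\frac16 .
\]
The conditioned laws are thus not tight.\qed

\begin{thebibliography}{99}

\bibitem{CLRRV} N. Champagnat, T. Leli\`evre, M. Ramil, J. Reygner and D. Villemonais. Quasi-stationary distribution for kinetic SDEs with low regularity coefficients. arXiv:2410.01042.

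\bibitem{DN} M. H. Duong and H. D. Nguyen. Asymptotic analysis for the generalized Langevin equation with singular potentials. arXiv:2305.03637.

\bibitem{GLNW} A. Guillin, D. Lu, B. Nectoux and L. Wu. Generalized Langevin and Nos\'e-Hoover processes absorbed at the boundary of a metastable domain. arXiv:2403.17471.

\bibitem{GNW1} A. Guillin, B. Nectoux and L. Wu. Quasi-stationary distribution for strongly Feller Markov processes by Lyapunov functions and applications to hypoelliptic Hamiltonian systems. \emph{J. Eur. Math. Soc.} 26, 2024.

\bibitem{GNW2} A. Guillin, B. Nectoux and L. Wu. Quasi-stationary distribution for Hamiltonian dynamics with singular potentials. \emph{Probab. Theory Related Fields} 185, 2023.

\bibitem{HM} M. Hairer and J. C. Mattingly. Slow energy dissipation in anharmonic oscillator chains. \emph{Comm. Pure Appl. Math.} 62, 2009.

\bibitem{LaM} R. Lata{\l}a and D. Matlak. Royen's proof of the Gaussian correlation inequality. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2169, Springer, 2017.

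\bibitem{LLLP} C. Le Bris, T. Leli\`evre, M. Luskin and D. Perez. A mathematical formalization of the parallel replica dynamics. \emph{Monte Carlo Methods Appl.} 18, 2012.

\bibitem{LRR} T. Leli\`evre, M. Ramil and J. Reygner. Quasi-stationary distribution for the Langevin process in cylindrical domains, part I: existence, uniqueness and long-time convergence. \emph{Stochastic Process. Appl.} 144, 2022.

\bibitem{LM} Y. Lu and J. C. Mattingly. Geometric ergodicity of Langevin dynamics with Coulomb interactions. \emph{Nonlinearity} 33, 2020.

\bibitem{Nus} R. D. Nussbaum. The radius of the essential spectrum. \emph{Duke Math. J.} 37, 1970.

\bibitem{OP} M. Ottobre and G. A. Pavliotis. Asymptotic analysis for the generalized Langevin equation. \emph{Nonlinearity} 24, 2011.

\bibitem{RT} L. Rey-Bellet and L. E. Thomas. Exponential convergence to non-equilibrium stationary states in classical statistical mechanics. \emph{Comm. Math. Phys.} 225, 2002.

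\bibitem{Roy} T. Royen. A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. \emph{Far East J. Theor. Stat.} 48, 2014.

\bibitem{Sch} H. H. Schaefer. \emph{Banach Lattices and Positive Operators}. Springer, 1974.

\bibitem{Wu} L. Wu. Essential spectral radius for Markov semigroups (I): discrete time case. \emph{Probab. Theory Related Fields} 128, 2004.

\end{thebibliography}

\end{document}
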